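\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hc}{H^s_c(\Omega)}
\newcommand{\form}[2]{\langle #1,#2\rangle_s}
\newcommand{\ub}{\overline{u}}
\newcommand{\lb}{\underline{u}}
\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\supp}{supp}

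\title[A converse to the Weierstrass field theorem]{A converse to the Weierstrass field theorem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e, Erneta, and Felipe-Navarro attached a functional to every field of graphs and used it to give a sufficient condition for minimality in fractional semilinear problems. We prove that their method reaches all minimizers. A solution lying between a subsolution and a supersolution is a minimizer in that region if and only if their functional is a calibration for some foliation of the region. Equivalently, the solution is a leaf of a field of extremals for an energy that touches the given one from below and differs from it only in the potential. An example shows that the potential cannot be left unchanged.

We assume neither strict stability nor uniqueness, and the domain may be the whole space. We also remove all differentiability assumptions on the field from the sufficient condition, and we give a version of the equivalence for general semiconvex elliptic functionals.
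\end{abstract}

\maketitle

\section{Introduction}

The method of Weierstrass proves that a critical point of an elliptic functional is a minimizer by placing its graph in a foliation by other critical points. Cabr\'e, Erneta, and Felipe-Navarro~\cite{CEF1} made this method available for the energy
\begin{equation}\label{energy}
\cE_F(w)=\frac{c_{n,s}}{4}\iint_{Q(\Omega)}\frac{|w(x)-w(y)|^2}{|x-y|^{n+2s}}\d x\d y-\int_\Omega F(x,w(x))\d x ,
\end{equation}
with $F$ independent of $x$. Here $s\in(0,1)$ and $Q(\Omega)=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$. The Euler--Lagrange operator of $\cE_F$ is
\[
\cL_F w=\fl w-f(x,w),\qquad f=\partial_\lambda F(x,\lambda).
\]
They showed that a leaf of a foliation is a minimizer if the leaves above it are supersolutions and the leaves below it are subsolutions.

The aim of this paper is to turn their theorem into a necessary and sufficient condition. Its literal converse is false, already for the Allen--Cahn equation. We prove that the converse becomes true once the sign condition on each leaf is replaced by a sign condition on an integral across the leaves. This weaker condition says exactly that the functional of~\cite{CEF1} is a calibration.

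\subsection{Minimizers, fields, and calibrations}

Let $\Omega\subset\R^n$ be a nonempty open set, not necessarily bounded. Throughout, $F$ is $C^1$ in $\lambda$, and $f$ is measurable in $x$ and bounded on compact subsets of $\Omega\times\R$. We write $\wedge$ and $\vee$ for the minimum and the maximum. Let $\Hc$ be the set of functions in $H^s(\R^n)$ with compact support in $\Omega$, and let
\[
\cX=\Big\{v\in H^s_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega):\ \int_{\R^n}\frac{|v(y)|}{1+|y|^{n+2s}}\d y<\infty\Big\}.
\]
With $K(z)=c_{n,s}|z|^{-n-2s}$, the integral
\[
\form{v}{\varphi}=\frac12\iint_{\R^n\times\R^n}(v(x)-v(y))(\varphi(x)-\varphi(y))K(x-y)\d x\d y
\]
converges absolutely for $v\in\cX\cup\Hc$ and $\varphi\in\Hc$. All equations and inequalities are meant in the weak sense. For instance, $\cL_Fv\ge0$ means that $\form{v}{\varphi}\ge\int f(x,v)\varphi$ whenever $0\le\varphi\in\Hc$.

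Only differences of energies matter. For $u\in\cX$ and $w=u+\varphi$, with $\varphi\in\Hc$ bounded, we set
\[
\cE_F(w)-\cE_F(u):=\form{u}{\varphi}+\frac12\form{\varphi}{\varphi}-\int_\Omega\big(F(x,w)-F(x,u)\big)\d x .
\]
This agrees with~\eqref{energy} when $\cE_F(u)$ is finite. Given $\lb\le u\le\ub$ in $\cX$, the competitors for $u$ are
\[
\cA(\lb,\ub)=\{w:\ w-u\in\Hc,\ \ \lb\le w\le\ub\ \text{ a.e. in }\Omega\}.
\]
Perturbations that reach $\partial\Omega$ are discussed in Remark~\ref{rem:boundary}.

Following~\cite{CEF1}, a functional $\cC$ on this set is a \emph{calibration} for $\cE_F$ and $u$ if, for every competitor $w$,
\[
(\cC1)\ \ \cC(u)=\cE_F(u),\qquad (\cC2)\ \ \cC(w)\le\cE_F(w),\qquad (\cC3')\ \ \cC(u)\le\cC(w).
\]
It is a \emph{null-Lagrangian} if $(\cC3')$ is always an equality. Clearly, $u$ is a minimizer whenever it has a calibration.

\begin{definition}\label{def:field}
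Let $I=[a,b]$, with $a<b$ and $0\in I$. A family $\{u^t\}_{t\in I}\subset\cX$ is a \emph{weak field} if
\begin{itemize}
\item $u^t\le u^\tau$ a.e.\ in $\R^n$ whenever $t\le\tau$;
\item $t\mapsto u^t(x)$ is continuous for a.e.\ $x\in\Omega$.
\end{itemize}
It is a \emph{regular field} if, in addition,
\begin{itemize}
\item $u^t(x)$ and $\fl u^t(x)$ are continuous functions of $(x,t)\in\Omega\times I$;
\item $t\mapsto u^t(x)$ is strictly increasing for every $x\in\Omega$.
\end{itemize}
\end{definition}

The leaves of a regular field foliate the region
\[
\cG=\{(x,\lambda):\ x\in\Omega,\ u^a(x)\le\lambda\le u^b(x)\},
\]
and the relation $u^{t(x,\lambda)}(x)=\lambda$ defines a continuous function $t(x,\lambda)$ on $\cG$. Put $u=u^0$. If $f$ is continuous, we define
\begin{equation}\label{def:h}
h(x,\lambda)=\int_{u(x)}^{\lambda}\cL_Fu^t(x)\big|_{t=t(x,\mu)}\d\mu,\qquad
\cC_F(w)=\cE_F(u)+\int_\Omega h(x,w(x))\d x .
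\end{equation}
This is the functional of \cite[Theorem~1.3]{CEF1}, in the form given to it in Section~4 of that paper. We call $h$ the \emph{work} of the field.

\subsection{Earlier work}

For local problems, the theory of fields is presented in~\cite{GH}. Its classical converse, the embedding of a strictly stable extremal in a field, concerns only a small neighborhood of the graph. Alberti, Ambrosio, and Cabr\'e~\cite{AAC} used the field of translates of a monotone solution to prove its minimality.

The first nonlocal calibrations are due to Cabr\'e~\cite{Cabre} and Pagliari~\cite{Pagliari}, for perimeters and total variations. The paper~\cite{CEF1} treats~\eqref{energy} in bounded domains, for fields that are $C^1$ in $t$ and $C^{2s+\alpha}$ in $x$. Its sequel~\cite{CEF2} carries the construction to Lagrangians $G(x,y,a,b)$ with $\partial^2_{ab}G\le0$, for sufficiently regular fields. In \cite{CEF1,CEF2} the field is part of the hypotheses.

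Necessary and sufficient conditions of dual type are known in other settings. For local nonconvex functionals, Bouchitt\'e and Fragal\`a~\cite{BF} proved that there is no duality gap when one uses divergence-free vector fields in $\Omega\times\R$. These vector fields are not required to come from a foliation. In finitely many variables, minima of submodular functions are certified by separable minorants; see Bach~\cite{Bach}. For one independent variable, a subsolution of the Hamilton--Jacobi equation, such as those of Fathi and Siconolfi~\cite{FS}, is a solution for a modified potential. This is the closest analogue we know of statement~(c) in Theorem~\ref{thm:main}. We are not aware of a result that produces a calibrating foliation for an arbitrary minimizer of~\eqref{energy}, or of its local counterpart in several variables.

\subsection{Main results}

Our first result gives the sufficient condition with no differentiability of the field. In part~(i) the leaves may touch each other and may be discontinuous in $x$.

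\begin{theorem}\label{thm:suff}
Let $\{u^t\}_{t\in[a,b]}$ be a weak field, $u=u^0$, and $\cA=\cA(u^a,u^b)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\cL_Fu^t\ge0$ in $\Omega$ for $t\ge0$ and $\cL_Fu^t\le0$ in $\Omega$ for $t\le0$, then $u$ minimizes $\cE_F$ in $\cA$.
\item If the field is regular and $f$ is continuous, then $\cC_F$ satisfies $(\cC1)$ and $(\cC2)$ in $\cA$. It is a calibration if and only if $h\ge0$ in $\cG$. It is a null-Lagrangian if and only if $\cL_Fu^t=0$ in $\Omega$ for all $t$.
\end{enumerate}
\end{theorem}

Our main result is that the condition $h\ge0$ can be met by every minimizer. For it we assume that
\begin{equation}\label{hyp:F}
\parbox{.85\textwidth}{$F$ and $f$ are continuous and, on each set $\Omega\times[-N,N]$, $f$ is bounded and Lipschitz in $\lambda$ uniformly in $x$.}
\end{equation}
This holds for every $F=F(\lambda)\in C^{1,1}_{\rm loc}(\R)$.

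\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be open, $s\in(0,1)$, and assume~\eqref{hyp:F}. Let $\lb\le u\le\ub$ be functions in $\cX\cap L^\infty(\R^n)$ which are continuous in $\Omega$ together with their fractional Laplacians. Suppose that
\[
\lb<u<\ub\qquad\text{and}\qquad \cL_F\lb\le0=\cL_Fu\le\cL_F\ub\qquad\text{in }\Omega .
\]
Then the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $u$ minimizes $\cE_F$ in $\cA(\lb,\ub)$.
\item There is a regular field $\{u^t\}_{t\in[-1,1]}$, with $u^{-1}=\lb$, $u^0=u$, and $u^1=\ub$, for which $\cC_F$ is a calibration for $\cE_F$ and $u$.
\item There are a regular field with $u^{-1}=\lb$, $u^0=u$, $u^1=\ub$, and a potential $\wF$, continuous in $\cG$ together with $\partial_\lambda\wF$, such that
\[
\wF\ge F\ \text{ in }\cG,\qquad \wF(x,u(x))=F(x,u(x))\ \text{ in }\Omega,
\]
and every leaf solves $\fl u^t=\partial_\lambda\wF(x,u^t)$ in $\Omega$.
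\end{enumerate}
\end{theorem}

One cannot require $\wF=F$ in~(c), even if the leaves are allowed to be sub- and supersolutions; see Proposition~\ref{prop:example}. The barriers $\lb$ and $\ub$ are the natural ones, since the region in Theorem~\ref{thm:suff}(i) is itself bounded by a subsolution and a supersolution. For absolute minimizers they can be dispensed with; see Remark~\ref{rem:barriers}.

The following formal observation guides the proof. If $U(x,t)$ is increasing in $t$, starts from $u$ with zero velocity, and solves $\partial_t^2U=\cL_FU$, then the work of the field $U(\cdot,t)$ equals $\frac12(\partial_tU)^2\ge0$. The idea of passing from a minimizer to a monotone solution in one more variable is due to Jerison and Monneau~\cite{JM}, who used it for De Giorgi's conjecture. We apply it to the Moreau envelope of the energy, where the equation becomes an ODE in $L^2$ with Lipschitz right-hand side. Minimality enters only once, to show that the initial velocity is small when the time interval is long.

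This construction uses very little of the fractional Laplacian. In Theorem~\ref{thm:general} we obtain the equivalence for every lower semicontinuous, semiconvex, submodular functional on $L^2$, with an arbitrarily small error in the inequality $h\ge0$. The error vanishes under an interior continuity estimate, which holds in particular for the classical Dirichlet energy.

Let us also say what is not proved. The converse needs $f$ to be Lipschitz in $\lambda$, while Theorem~\ref{thm:suff} does not. We do not claim that the field of Theorem~\ref{thm:main} is $C^1$ in $t$, which is why Theorem~\ref{thm:suff} is needed for the equivalence. Finally, we do not treat those Lagrangians of~\cite{CEF2} whose energy is not semiconvex.

\subsection{An application to entire minimizers}

By \cite[Corollary~1.4]{CEF1}, a monotone solution of the fractional Allen--Cahn equation with limits $\pm1$ is a minimizer, because its translates foliate $\R^n\times(-1,1)$. Every entire minimizer, monotone or not, admits a proof of this kind. Let $W(\lambda)=\frac14(1-\lambda^2)^2$.

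\begin{corollary}\label{cor:entire}
Let $u\colon\R^n\to(-1,1)$ be a continuous solution of $\fl u=u-u^3$ in $\R^n$. Then $u$ is a minimizer with respect to all bounded perturbations in $H^s_c(\R^n)$ if and only if the following holds. There is a potential $\widetilde W(x,\lambda)\le W(\lambda)$, continuous in $\R^n\times[-1,1]$ together with $\partial_\lambda\widetilde W$ and equal to $W$ on the graph of $u$, such that $u$ is a leaf of a regular field of solutions of
\[
\fl v+\partial_\lambda\widetilde W(x,v)=0\quad\text{in }\R^n
\]
whose graphs foliate $\R^n\times[-1,1]$.
\end{corollary}

\subsection{Outline of the article}

Section~\ref{sec:suff} contains the proof of Theorem~\ref{thm:suff}. In Section~\ref{sec:ode} we construct fields with almost nonnegative work in an abstract setting, and we pass to the limit. In Section~\ref{sec:frac} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:entire}. Section~\ref{sec:general} deals with general elliptic functionals. The counterexample is in Appendix~\ref{sec:example}.

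\section{The sufficient condition for weak fields}\label{sec:suff}

Here we prove Theorem~\ref{thm:suff}. Instead of differentiating the field, we truncate a competitor by finitely many leaves and add up the increments of the energy. Such sums along a chain are familiar in submodular optimization; see~\cite{Bach}. Ellipticity enters through the following fact: if $g\in\cX\cup\Hc$ and $\varphi\in\Hc$ are nonnegative and $g\varphi=0$, then
\begin{equation}\label{disjoint}
\form{g}{\varphi}=-\iint g(x)\varphi(y)K(x-y)\d x\d y\le0 .
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\{u^t\}_{t\in[0,b]}$ be a weak field with $\cL_Fu^t\ge0$ in $\Omega$ for all $t$. Let $w=u^0+\varphi$, where $0\le\varphi\in\Hc$ is bounded. Then $t\mapsto\cE_F(w\wedge u^t)$ is nondecreasing.
\end{lemma}

\begin{proof}
Put $w^t=w\wedge u^t$. If $0\le\eta\in C_c^\infty(\Omega)$ equals $1$ on $\supp\varphi$, then $w^t-u^0=\varphi\wedge\big(\eta(u^t-u^0)\big)$, and so $w^t-u^0\in\Hc$.

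Let $t<\tau$ and $\delta=w^\tau-w^t\ge0$. Where $\delta>0$ we have $w^t=u^t$. Hence~\eqref{disjoint} applies to $u^t-w^t$ and $\delta$, and
\[
\form{w^t}{\delta}\ge\form{u^t}{\delta}\ge\int_\Omega f(x,u^t)\,\delta\d x=\int_\Omega f(x,w^t)\,\delta\d x .
\]
Since $\form{\delta}{\delta}\ge0$, it follows that
\begin{equation}\label{increment}
\cE_F(w^\tau)-\cE_F(w^t)\ge-\int_\Omega\int_{w^t(x)}^{w^\tau(x)}\big(f(x,\lambda)-f(x,w^t(x))\big)\d\lambda\d x .
\end{equation}

Now split $[t,\tau]$ into $k$ equal intervals $[t_i,t_{i+1}]$, apply~\eqref{increment} on each of them, and add. We obtain
\[
\cE_F(w^\tau)-\cE_F(w^t)\ge-\int_\Omega\varphi(x)\,\omega_k(x)\d x,
\]
where $\omega_k(x)$ is the largest oscillation of $f(x,\cdot)$ on the intervals $[w^{t_i}(x),w^{t_{i+1}}(x)]$. The functions $\omega_k$ are uniformly bounded on $\supp\varphi$. They tend to $0$ a.e., because $t\mapsto w^t(x)$ and $f(x,\cdot)$ are continuous. Dominated convergence gives the claim.
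\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
(i) Let $w=u+\varphi\in\cA$. Expanding the quadratic term and using $\form{\varphi_+}{\varphi_-}\le0$, we get
\[
\cE_F(w)-\cE_F(u)\ge\big(\cE_F(u+\varphi_+)-\cE_F(u)\big)+\big(\cE_F(u-\varphi_-)-\cE_F(u)\big).
\]
The first bracket is nonnegative by Lemma~\ref{lem:monotone}, comparing $t=0$ with $t=b$ (if $b=0$, then $\varphi_+=0$). The second is nonnegative by the same argument for the field $-u^{-t}$ and the potential $F(x,-\lambda)$.

(ii) Property $(\cC1)$ is clear. The functions $h$ and $\partial_\lambda h$ are continuous in $\cG$, and $\partial_\lambda h(x,u^t(x))=\cL_Fu^t(x)$. Thus $\cL_{F+h}u^t=0$ in $\Omega$ for all $t$. Only the values of the potential in $\cG$ play a role in~(i), so we may apply it to $F+h$. This gives
\[
0\le\cE_{F+h}(w)-\cE_{F+h}(u)=\cE_F(w)-\cC_F(w),
\]
which is $(\cC2)$.

If $h\ge0$, then $(\cC3')$ holds. Conversely, suppose that $h(x_0,u^t(x_0))<0$ for some $x_0$ and $t$. Then $h(x,u^t(x))<0$ in a ball $B\Subset\Omega$. Take $\eta_k\in C_c^\infty(B)$ with $0\le\eta_k\le1$ and $\eta_k\to1$ in $B$. The competitors $w_k=u+\eta_k(u^t-u)$ satisfy
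\[
\cC_F(w_k)-\cC_F(u)\longrightarrow\int_Bh(x,u^t(x))\d x<0,
\]
so $(\cC3')$ fails. In the same way, $\cC_F$ is a null-Lagrangian if and only if $h\equiv0$, that is, if and only if $\partial_\lambda h\equiv0$.
\end{proof}

\begin{remark}\label{rem:boundary}
Let $\Omega$ be bounded, $F=F(\lambda)$, and let $u$ be bounded with finite energy. Then minimality in $\cA(\lb,\ub)$ extends to all bounded $w$ between the barriers such that $\varphi=w-u$ lies in the closure of $\Hc$ in $H^s(\R^n)$. Indeed, if $\varphi_k\in\Hc$ converge to $\varphi$, then so do $(\varphi_k\wedge\varphi_+)\vee(-\varphi_-)$. These perturbations are admissible, and their energies converge to $\cE_F(w)$. Property $(\cC2)$ extends in the same way when $\partial_\lambda h$ is bounded.

That closure contains every continuous $\varphi\in H^s(\R^n)$ vanishing in $\Omega^c$, as one sees by using $(\varphi-\varepsilon)_+-(\varphi+\varepsilon)_-$. The fields of \cite[Theorem~1.3]{CEF1} are regular on compact intervals of $t$, and so Theorem~\ref{thm:suff} contains that result.
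\end{remark}

\section{The construction of a field from a minimizer}\label{sec:ode}

This section contains the core of the converse. We first build fields whose work is almost nonnegative, and then we remove the error under a compactness assumption.

Let $D\subset\R^n$ be a bounded open set. Let $H=L^2(D)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We consider a functional $J\colon H\to(-\infty,+\infty]$, not identically $+\infty$, such that for some $M\ge0$
\begin{enumerate}[label=(J\arabic*)]
\item $J$ is lower semicontinuous and $J+\frac M2\|\cdot\|^2$ is convex;
\item $J(v\wedge w)+J(v\vee w)\le J(v)+J(w)$ for all $v,w\in H$.
\end{enumerate}
Condition (J2), submodularity, is the abstract form of ellipticity. We write $\xi\in\partial J(v)$ if $J(v)<\infty$ and
\begin{equation}\label{subdiff}
J(w)\ge J(v)+(\xi,w-v)-\tfrac M2\|w-v\|^2\qquad\text{for all }w\in H.
\end{equation}

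Fix $\kappa=2M+1$. For $y\in H$, the strongly convex functional $J(v)+\frac\kappa2\|v-y\|^2$ has a unique minimizer $Ry$. It is characterized by
\begin{equation}\label{resolvent}
v=Ry\quad\Longleftrightarrow\quad\kappa(y-v)\in\partial J(v).
\end{equation}
We also set
\[
\Phi(y)=\tfrac1\kappa J(Ry)+\tfrac12\|Ry-y\|^2 .
\]
The next lemma is classical; see Moreau~\cite{Moreau} and Topkis~\cite{Topkis}.

\begin{lemma}\label{lem:R}
The map $R$ is Lipschitz and order preserving, and $\Phi\in C^1(H)$ with $\nabla\Phi(y)=y-Ry$.
\end{lemma}

\begin{proof}
Let $v=Ry$ and $v'=Ry'$. Adding~\eqref{subdiff} at $v$ and at $v'$ gives
\[
(\kappa-M)\|v-v'\|^2\le\kappa(y-y',v-v'),
\]
so $R$ is Lipschitz. If $y\le y'$, then pointwise
\[
(v\wedge v'-y)^2+(v\vee v'-y')^2\le(v-y)^2+(v'-y')^2 .
\]
Together with (J2), this shows that $v\wedge v'$ solves the minimization problem defining $Ry$. Hence $v\le v'$. Finally, using $Ry$ as a competitor in the problem defining $Ry'$,
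\[
\Phi(y')-\Phi(y)\le(y-Ry,y'-y)+\tfrac12\|y'-y\|^2 .
\]
Exchanging $y$ and $y'$, and using that $R$ is Lipschitz, we obtain the last claim.
\end{proof}

We will solve the equation $Y''=Y-RY$. The solution of the linear problem
\begin{equation}\label{linear}
-Y''+Y=V\ \text{ in }(0,T),\qquad Y(0)=p,\qquad Y(T)=q
\end{equation}
is given by Green's formula
\begin{equation}\label{green}
Y(t)=\alpha(t)\,p+\beta(t)\,q+\int_0^Tg(t,\tau)V(\tau)\d\tau .
\end{equation}
Here $\alpha,\beta,g\ge0$ and $\alpha(t)+\beta(t)+\int_0^Tg(t,\tau)\d\tau=1$, so $Y(t)$ is an average of the data. The following scalar lemma is the source of the sign of the work.

\begin{lemma}\label{lem:scalar}
Let $T\ge1$, let $p\le q$ be real numbers, and let $V\colon[0,T]\to[p,q]$ be absolutely continuous and nondecreasing. Then the solution of~\eqref{linear} satisfies $p\le Y\le q$ and
\[
|Y''|\le Y',\qquad \int_0^T(Y')^2\d t\le e\,(q-p)^2 .
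\]
If moreover $V(0)=p$, then
\begin{equation}\label{work:scalar}
\int_0^t(Y-V)\d V\ge-\tfrac12Y'(0)^2\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{green} we have $p\le Y\le q$, and hence $Y'(0)\ge0$ and $Y'(T)\ge0$. Let $P=Y'+Y''$ and $Q=Y'-Y''$. From $Y''=Y-V$ we get
\[
P'=P-V'\le P,\qquad Q'=-Q+V'\ge-Q .
\]
Moreover, $P(T)=Y'(T)+q-V(T)\ge0$ and $Q(0)=Y'(0)+V(0)-p\ge0$. Therefore $P\ge0$ and $Q\ge0$ in $[0,T]$, that is, $|Y''|\le Y'$.

It follows that $Y'(\tau)\ge e^{-|t-\tau|}Y'(t)$. Integrating in $\tau$ over a unit interval containing $t$ gives $Y'(t)\le e(q-p)$. Multiplying by $Y'(t)$ and integrating, we get the bound for $\int(Y')^2$.

If $V(0)=p$, then $Y''(0)=0$. Since $V=Y-Y''$,
\[
\int_0^t(Y-V)\d V=\int_0^tY''(Y'-Y''')\d\tau=\tfrac12\big(Y'(t)^2-Y''(t)^2\big)-\tfrac12Y'(0)^2 .
\]
As $|Y''|\le Y'$, this proves~\eqref{work:scalar}.
\end{proof}

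A Lipschitz path $V\colon[0,T]\to H$ has a representative, namely $V(0)+\int_0^tV'$, which is absolutely continuous in $t$ for a.e.\ $x\in D$. For this representative, formula~\eqref{green} and Lemma~\ref{lem:scalar} can be used pointwise in $x$.

\begin{proposition}\label{prop:ode}
Let $u\le\psi$ in $H$ satisfy $Ru=u$ and $R\psi\le\psi$. Assume that
\begin{equation}\label{minimal}
J(u)\le J(w)\qquad\text{whenever }u\le w\le R\psi .
\end{equation}
Then for every $T\ge1$ there is a nondecreasing path $Y\in C^2([0,T];H)$ such that, with $V=RY$,
\[
-Y''+Y=V,\qquad Y(0)=u,\qquad Y(T)=\psi .
\]
Moreover, there is $0\le\rho\in L^1(D)$, with $\int_D\rho\le2\|\psi-u\|^2/T$, such that
\begin{equation}\label{work:approx}
\int_0^t(Y-V)\d V\ge-\rho(x)\qquad\text{for a.e. }x\in D\text{ and all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Let $Y_0\equiv u$, and let $Y_{j+1}$ be given by~\eqref{green} with $p=u$, $q=\psi$, and $V=RY_j$. The map $R$ sends the order interval $[u,\psi]$ into itself. By Lemmas~\ref{lem:R} and~\ref{lem:scalar} and induction, each $Y_j$ is a Lipschitz nondecreasing path in $[u,\psi]$. Since $Y_1\ge Y_0$ and the iteration preserves order, we have $Y_{j+1}\ge Y_j$ for all $j$.

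Thus $Y_j(t)$ converges in $H$, for each $t$, to a nondecreasing path $Y(t)$. By dominated convergence, $Y$ satisfies~\eqref{green} with $V=RY$. As $V$ is bounded in $H$, the path $Y$ is Lipschitz. Then $V$ is Lipschitz too, and $Y\in C^2([0,T];H)$. Since $V(0)=Ru=u$, Lemma~\ref{lem:scalar} gives~\eqref{work:approx} with $\rho=\frac12Y'(0)^2$. It also gives
\begin{equation}\label{kinetic}
\int_0^T\|Y'(t)\|^2\d t\le e\,\|\psi-u\|^2 .
\end{equation}

It remains to estimate $Y'(0)$. The equation reads $Y''=\nabla\Phi(Y)$, so $\frac12\|Y'\|^2-\Phi(Y)$ is constant in $t$. Since $u\le V(t)\le R\psi$, assumption~\eqref{minimal} yields
\[
\Phi(Y(t))\ge\tfrac1\kappa J(V(t))\ge\tfrac1\kappa J(u)=\Phi(Y(0)).
\]
Hence $\|Y'(t)\|\ge\|Y'(0)\|$ for all $t$. By~\eqref{kinetic}, $T\|Y'(0)\|^2\le e\|\psi-u\|^2$, which gives the bound for $\rho$.
\end{proof}

We now let $T\to\infty$. The paths may spend a very long time near intermediate minimizers, so we parametrize them by mass rather than by time.

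\begin{lemma}\label{lem:compact}
Let $D_1\subset D_2\subset\cdots$ be bounded open sets with union $\Omega$. Let $u\le\psi$ be bounded and continuous in $\Omega$, with $u\not\equiv\psi$. For each $k$, let $Y_k$, $V_k$, and $\rho_k$ be given by Proposition~\ref{prop:ode} for a functional on $L^2(D_k)$ and the data $u$, $\psi$, with $T_k$ so large that $\int_{D_k}\rho_k\le2^{-k}$. Assume that, for every ball $B$, the functions $V_k(t)$ with $2B\subset D_k$ and $t\in[0,T_k]$ are equicontinuous in $B$.

Then there are functions $y^\sigma(x)$ and $v^\sigma(x)$, continuous in $\Omega\times[0,1]$ and nondecreasing in $\sigma$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Along a subsequence, for each $\sigma$ there are times $t_k$ such that $Y_k(t_k)\to y^\sigma$ and $V_k(t_k)\to v^\sigma$ locally uniformly in $\Omega$.
\item $y^0=v^0=u$, $y^1=\psi$, and $(y^\sigma,v^\sigma)\ne(y^{\sigma'},v^{\sigma'})$ for $\sigma\ne\sigma'$.
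\item $\displaystyle\int_0^\sigma\big(y^\tau(x)-v^\tau(x)\big)\d_\tau v^\tau(x)\ge0$ for all $x\in\Omega$ and $\sigma\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{green}, $Y_k(t)$ is an average of $u$, $\psi$, and the functions $V_k(\tau)$. Hence the $Y_k(t)$ are also equicontinuous in the stated sense. Being continuous in $t$ with values in $L^2$, both $Y_k$ and $V_k$ are jointly continuous in $D_k\times[0,T_k]$. For a.e.\ $x$ these representatives agree with the absolutely continuous ones, so~\eqref{work:approx} holds for them.

The function
\[
m_k(t)=\int_{D_k}\big(Y_k(t)+V_k(t)-2u\big)e^{-|x|}\d x
\]
is continuous and nondecreasing, and $m_k(0)=0$. Along a subsequence $m_k(T_k)\to m$, and $0<m<\infty$ because $\psi\not\equiv u$. The paths $Y_k$ and $V_k$ are constant on every interval where $m_k$ is constant. We may therefore write them as functions $y_k^\sigma$ and $v_k^\sigma$ of $\sigma=m_k(t)/m_k(T_k)\in[0,1]$. By monotonicity,
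\begin{equation}\label{mass}
\int_{D_k}\big(|y_k^\sigma-y_k^{\sigma'}|+|v_k^\sigma-v_k^{\sigma'}|\big)e^{-|x|}\d x=m_k(T_k)\,|\sigma-\sigma'| .
\end{equation}

Suppose that $y_k^\sigma$ and $y_k^{\sigma'}$ differ by $3\varepsilon$ at a point of a given compact set. For large $k$, they then differ by at least $\varepsilon$ in a ball whose radius depends only on $\varepsilon$ and on that set. By~\eqref{mass}, $|\sigma-\sigma'|$ is bounded below. The same holds for $v_k$. Thus $y_k$ and $v_k$ are locally equicontinuous in $(x,\sigma)$, and a subsequence converges locally uniformly in $\Omega\times[0,1]$. This gives~(i). Passing to the limit in~\eqref{mass} by dominated convergence, we obtain~(ii).

Stieltjes integrals are invariant under our change of parameter. They also converge when the continuous integrands and the nondecreasing integrators converge uniformly. Since $\sum_k\int\rho_k<\infty$, we have $\rho_k\to0$ a.e. Hence~\eqref{work:approx} gives~(iii) for a.e.\ $x$. By the same convergence property, the integral in~(iii) is continuous in $x$, so the inequality holds everywhere.
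\end{proof}

\section{The converse for the fractional Laplacian}\label{sec:frac}

We now apply the preceding construction to $\cE_F$. Fix $\gamma$ with $s<\gamma<\min\{2s,1\}$. We use the following interior estimate; see \cite[Theorem~1.1]{RS}. If $v\in L^\infty(\R^n)$ solves $\fl v=g$ in a ball $2B$ in the sense of distributions, and $g$ is bounded, then
\begin{equation}\label{holder}
\|v\|_{C^\gamma(B)}\le C(n,s,\gamma,B)\big(\|v\|_{L^\infty(\R^n)}+\|g\|_{L^\infty(2B)}\big).
\end{equation}
We also need the strong maximum principle. It is well known, but we include a proof for weak solutions.

\begin{lemma}\label{lem:smp}
Let $z\in\cX\cap L^\infty(\R^n)$ be nonnegative in $\R^n$ and continuous in $\Omega$. Suppose that $\fl z\ge-Cz$ in $\Omega$ for some $C\ge0$. Then either $z=0$ a.e.\ in $\R^n$, or $z>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $z\not\equiv0$ and that $z$ vanishes at a point of $\Omega$, say the origin. Choose $B_{r_0}\Subset\Omega$ such that $z_0=z\,\mathbf 1_{\R^n\setminus B_{r_0}}\not\equiv0$. Then $\fl z_0\le-2c$ in $B_{r_0/2}$ for some $c>0$. Take $0\le\eta\in C_c^\infty(B_1)$ with $\eta(0)>0$ and $|\fl\eta|\le c$. For $r<r_0/2$ put
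\[
z_r(x)=z_0(x)+r^{2s}\eta(x/r).
\]
If $r$ is small, then $\fl z_r\le-c\le\fl z$ in $B_{2r}$, while $z_r\le z$ outside $B_r$. Testing with $(z_r-z)_+$ and using~\eqref{disjoint}, we get $z_r\le z$. This contradicts $z(0)=0$.
\end{proof}

The next proposition produces the upper half of the field.

\begin{proposition}\label{prop:half}
Under the hypotheses of Theorem~\ref{thm:main}, assume that {\rm(a)} holds. Then there is a regular field $\{u^t\}_{t\in[0,1]}$, with $u^0=u$ and $u^1=\ub$, whose work $h$ is nonnegative.
\end{proposition}

\begin{proof}
Let $N$ be a bound for $|u|$ and $|\ub|$. Redefine $f$ for $|\lambda|>N$ so that it is constant in $\lambda$ on each side. Then $f$ is bounded, and it is Lipschitz in $\lambda$ with some constant $M$. This change will not affect the result, since all leaves will lie between $u$ and $\ub$. Let $\kappa=2M+1$.

\smallskip
\emph{Step 1. The problem in a subdomain.} Let $D\Subset\Omega$ be open, and let $X_D$ be the set of $\varphi\in H^s(\R^n)$ that vanish a.e.\ outside $D$. For $\varphi\in X_D$ define
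\[
J(u+\varphi)=\frac12\form{\varphi}{\varphi}-\int_D\big(F(x,u+\varphi)-F(x,u)-f(x,u)\varphi\big)\d x,
\]
and let $J=+\infty$ on the rest of $L^2(D)$. Condition (J1) follows from Fatou's lemma and the Lipschitz bound for $f$. Condition (J2) follows from the elementary inequality
\[
(p\wedge p'-q\wedge q')^2+(p\vee p'-q\vee q')^2\le(p-q)^2+(p'-q')^2 .
\]
Since $\cL_Fu=0$, we have $J(w)=\cE_F(w)-\cE_F(u)$ for bounded $w\in u+X_D$. By~(a), $J(w)\ge0=J(u)$ whenever $u\le w\le\ub$.

We extend $v=Ry$ by $u$ outside $D$. It is the unique function in $u+X_D$ such that
\begin{equation}\label{eq:resolvent}
\form{v}{\varphi}=\int_D\big(f(x,v)+\kappa(y-v)\big)\varphi\d x\qquad\text{for all }\varphi\in X_D .
\end{equation}
In particular, $Ru=u$. Next, let $v=R\ub$ and $\zeta=(v-\ub)_+$. As $\ub\ge u$ in $\R^n$, we have $\zeta\in X_D$. By~\eqref{disjoint}, \eqref{eq:resolvent}, and $\cL_F\ub\ge0$,
\[
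0\le\form{\zeta}{\zeta}\le\form{v-\ub}{\zeta}\le(M-\kappa)\|\zeta\|^2 .
\]
Hence $R\ub\le\ub$. Proposition~\ref{prop:ode} thus applies with $\psi=\ub$.

\smallskip
\emph{Step 2. The limit.} Exhaust $\Omega$ by an increasing sequence of open sets $D_k\Subset\Omega$, and let $Y_k$ and $V_k$ be the corresponding paths. All of them lie between $u$ and $\ub$. By~\eqref{eq:resolvent} and~\eqref{holder}, the functions $V_k(t)$ are bounded in $C^\gamma(B)$ whenever $2B\subset D_k$, uniformly in $k$ and $t$. Lemma~\ref{lem:compact} provides functions $y^\sigma$ and $v^\sigma$. We set $v^\sigma=u$ in $\Omega^c$. Then $V_k(t_k)\to v^\sigma$ pointwise in $\R^n$, and $v^\sigma\in C^\gamma_{\rm loc}(\Omega)\cap L^\infty(\R^n)\subset\cX$.

Let $\varphi\in\Hc$. For large $k$ we have $\varphi\in X_{D_k}$ and
\[
|V_k(t_k)(x)-V_k(t_k)(x')|\le C\min\{|x-x'|^\gamma,1\}\qquad\text{for }x\in\supp\varphi,\ x'\in\R^n .
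\]
Since $\gamma>s$, the Cauchy--Schwarz inequality shows that dominated convergence applies in~\eqref{eq:resolvent}. We obtain
\begin{equation}\label{eq:leaves}
\cL_Fv^\sigma=\kappa\,(y^\sigma-v^\sigma)\qquad\text{in }\Omega .
\end{equation}
In particular, $\fl v^\sigma(x)$ is continuous in $\Omega\times[0,1]$.

\smallskip
\emph{Step 3. The leaves do not touch.} Let $\sigma<\sigma'$ and $z=v^{\sigma'}-v^\sigma\ge0$. If $z\equiv0$, then~\eqref{eq:leaves} gives $y^{\sigma'}=y^\sigma$, contrary to Lemma~\ref{lem:compact}(ii). Since $y^{\sigma'}\ge y^\sigma$, equation~\eqref{eq:leaves} also gives $\fl z\ge-(\kappa+M)z$. By Lemma~\ref{lem:smp}, $z>0$ in $\Omega$.

Thus $\{v^\sigma\}$ is a regular field with $v^0=u$. By~\eqref{eq:leaves} and Lemma~\ref{lem:compact}(iii), its work is
\[
h(x,v^\sigma(x))=\kappa\int_0^\sigma\big(y^\tau(x)-v^\tau(x)\big)\d_\tau v^\tau(x)\ge0 .
\]

\emph{Step 4. Reaching the barrier.} Let now $z=\ub-v^1$, which is nonnegative in $\R^n$. Since $y^1=\ub$, we have $\cL_Fv^1=\kappa z$, and therefore $\fl z\ge-(\kappa+M)z$ in $\Omega$. If $z=0$ a.e.\ in $\R^n$, the proof is finished. Otherwise $z>0$ in $\Omega$, and we continue the field by
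\[
v^{1+\theta}=v^1+\theta z,\qquad\theta\in[0,1].
\]
The extended family is a regular field that ends at $\ub$. The new leaves are supersolutions. Indeed,
\begin{align*}
\cL_Fv^{1+\theta}&=(1-\theta)\cL_Fv^1+\theta\cL_F\ub\\
&\qquad+(1-\theta)\big(f(x,v^1)-f(x,v^{1+\theta})\big)+\theta\big(f(x,\ub)-f(x,v^{1+\theta})\big)\\
&\ge(1-\theta)\kappa z-2M\theta(1-\theta)z\ge0 .
\end{align*}
Hence the work is nondecreasing in $\lambda$ above $v^1$, and it remains nonnegative. Rescaling the parameter concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~(a). Proposition~\ref{prop:half} gives a field from $u$ to $\ub$. Applied to $-u$, $-\lb$, and $F(x,-\lambda)$, it gives a field from $\lb$ to $u$; the work is invariant under this reflection. Together they form a regular field with $h\ge0$. By Theorem~\ref{thm:suff}(ii), statement~(b) holds.

Assume~(b). By Theorem~\ref{thm:suff}(ii) we have $h\ge0$. Since $h(x,u(x))=0$ and $\partial_\lambda h(x,u^t(x))=\cL_Fu^t(x)$, the potential $\wF=F+h$ satisfies~(c).

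Finally, assume~(c). For $w\in\cA(\lb,\ub)$, Theorem~\ref{thm:suff}(i) applied to $\wF$ gives
\[
\cE_F(w)-\cE_F(u)\ge\cE_{\wF}(w)-\cE_{\wF}(u)\ge0,
\]
which is~(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entire}]
By~\eqref{holder}, $u\in\cX$. Truncating a competitor at the levels $\pm1$ does not increase its energy. Hence $u$ is a minimizer if and only if it is a minimizer in $\cA(-1,1)$. Now apply Theorem~\ref{thm:main} with $\Omega=\R^n$, $F=-W$, $\lb=-1$, and $\ub=1$, and put $\widetilde W=-\wF$.
\end{proof}

\begin{remark}\label{rem:barriers}
Let $F=F(\lambda)\in C^{1,1}_{\rm loc}(\R)$, and let $u\in\cX\cap L^\infty(\R^n)$ solve $\cL_Fu=0$ in $\Omega$. Then $u$ is a minimizer with respect to all bounded perturbations in $\Hc$ if and only if, for every $N>\|u\|_{L^\infty}$, there is a regular field with $u^0=u$ that covers $\Omega\times[-N,N]$ and has $h\ge0$ there.

Sufficiency follows from $(\cC2)$. For necessity, note that $u$ is still a minimizer for the potential $F(\lambda)-A(|\lambda|-N)_+^2$. If $A$ is large, the constants $\pm(N+1)$ are barriers for this potential, so Theorem~\ref{thm:main} applies. The modification does not change $h$ in $\Omega\times[-N,N]$.
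\end{remark}

\section{General elliptic functionals}\label{sec:general}

In this section $J$ is any functional on $H=L^2(D)$ satisfying (J1) and (J2). A basic example is
\[
J(w)=\iint_{Q(D)}\Psi(x,y,w(x)-w(y))\d x\d y-\int_DF(x,w)\d x,
\]
with prescribed exterior data, where $\Psi\ge0$ is convex in its last variable and $f$ is bounded and uniformly Lipschitz in $\lambda$. This covers the fractional $p$-Dirichlet energies for all $p\ge1$, with arbitrary measurable kernels. The convolution energies of~\cite{CEF2} with nonnegative integrable kernel also satisfy (J1) and (J2), as do the classical Dirichlet energy and sums of these functionals.

By a \emph{field for $J$} we mean a family of pairs $(u^t,\xi^t)$, $t\in[-1,1]$, such that
\begin{itemize}
\item $\xi^t\in\partial J(u^t)$ for all $t$, and $\sup_t|\xi^t|\in L^2(D)$;
\item for a.e.\ $x$, both $u^t(x)$ and $\xi^t(x)$ are continuous in $t$, and $u^t(x)$ is nondecreasing in $t$.
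\end{itemize}
The function $\xi^t$ plays the role of $\cL_Fu^t$, and the work is the Stieltjes integral $\int_0^t\xi^\tau\d u^\tau$.

\begin{theorem}\label{thm:general}
Let $\lb\le u\le\ub$ in $H$, with $J(u)<\infty$. Suppose that there are $\underline\xi\in\partial J(\lb)$ and $\overline\xi\in\partial J(\ub)$ with $\underline\xi\le0\le\overline\xi$. Then the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $J(u)\le J(w)$ whenever $\lb\le w\le\ub$.
\item For every $\varepsilon>0$ there are a field for $J$, with $u^{-1}=\lb$, $u^0=u$, $u^1=\ub$, and a function $\rho\ge0$ with $\int_D\rho\le\varepsilon$, such that
\[
\int_0^t\xi^\tau(x)\d_\tau u^\tau(x)\ge-\rho(x)\qquad\text{for a.e. }x\in D\text{ and all }t .
\]
\end{enumerate}
Suppose in addition that $\underline\psi=\lb+\underline\xi/\kappa$ and $\overline\psi=\ub+\overline\xi/\kappa$ are bounded and continuous in $D$, and that the set $\{Ry:\underline\psi\le y\le\overline\psi\}$ is equicontinuous on compact subsets of $D$. Then {\rm(a)} implies {\rm(b)} with $\rho=0$, for a field that is continuous in $D\times[-1,1]$.
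\end{theorem}

For the Dirichlet energy with a potential, the functions $Ry$ in the last assumption are uniformly bounded and have uniformly bounded Laplacians. They are thus locally equicontinuous, and the converse with $\rho=0$ holds in the classical case as well.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume~(a), and define $\underline\psi$ and $\overline\psi$ as in the statement. By~\eqref{resolvent},
\[
R\underline\psi=\lb\ge\underline\psi,\qquad R\overline\psi=\ub\le\overline\psi .
\]
Since $R$ preserves order, $\lb\le Ru\le\ub$. Therefore
\[
J(Ru)+\tfrac\kappa2\|Ru-u\|^2\le J(u)\le J(Ru),
\]
and so $Ru=u$. Apply Proposition~\ref{prop:ode} with $\psi=\overline\psi$ and $T$ large, and set
\[
u^t=V(tT),\qquad \xi^t=\kappa(Y-V)(tT)\qquad\text{for }t\in[0,1].
\]
Then $\xi^t\in\partial J(u^t)$ by~\eqref{resolvent}, and $|\xi^t|\le\kappa(\overline\psi-u)$. The lower half is obtained in the same way from $v\mapsto J(-v)$, and both halves have $\xi^0=0$. This proves~(b).

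Under the additional assumptions, $u=Ru$ is continuous. If $\overline\psi=u$, we take a constant upper half. Otherwise we apply Lemma~\ref{lem:compact} with $D_k=D$. The convergence there is bounded, so it holds in $H$, and hence $v^\sigma=Ry^\sigma$. The pairs $(v^\sigma,\kappa(y^\sigma-v^\sigma))$ form the upper half of a field with nonnegative work. The lower half is analogous.

Assume now~(b), and let $u\le w\le\ub$ with $J(w)<\infty$. Given a partition $0=t_0<\dots<t_k=1$, put $w_i=w\wedge u^{t_i}$ and $\delta_i=w_{i+1}-w_i$. Then
\[
w_{i+1}\wedge u^{t_i}=w_i,\qquad w_{i+1}\vee u^{t_i}=u^{t_i}+\delta_i .
\]
By (J2) and~\eqref{subdiff},
\[
J(w_i)\le J(w_{i+1})-(\xi^{t_i},\delta_i)+\tfrac M2\|\delta_i\|^2 .
\]
We add these inequalities and let the mesh tend to zero. For a.e.\ $x$,
\[
\sum_i\delta_i^2\to0,\qquad \sum_i\xi^{t_i}\delta_i\to\int_0^{t(x)}\xi^\tau\d u^\tau,
\]
where $t(x)\in[0,1]$ is any parameter with $u^{t(x)}(x)=w(x)$. The two sums are dominated by $(\ub-u)^2$ and $(\ub-u)\sup_t|\xi^t|$, respectively. It follows that $J(w)\ge J(u)-\varepsilon$. As $\varepsilon$ is arbitrary, $J(w)\ge J(u)$.

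The same argument applies when $\lb\le w\le u$. For a general $w$, we conclude from $J(w)+J(u)\ge J(w\wedge u)+J(w\vee u)\ge2J(u)$.
\end{proof}

\appendix

\section{A minimizer that lies in no field of supersolutions}\label{sec:example}

We show here that the hypothesis of Theorem~\ref{thm:suff}(i), and hence those of \cite[Theorem~1.3(b),(c)]{CEF1}, are not necessary for minimality in a given region.

\begin{proposition}\label{prop:example}
Let $F(\lambda)=\frac12\lambda^2-\frac14\lambda^4$, and let $\Omega$ be a ball in which the first Dirichlet eigenvalue of $\fl$ is less than $1$. There is a function $u$ that satisfies the hypotheses of Theorem~\ref{thm:main} and statement {\rm(a)}, with $\lb=-1$ and $\ub=1$, and has the following property. No weak field $\{u^t\}_{t\in[0,b]}$ with $u^0=u$ and $u^b\ge1$ in $\Omega$ consists of supersolutions.
\end{proposition}

\begin{proof}
Let $X$ be the closure of $\Hc$ in $H^s(\R^n)$. By the direct method, $\cE_F$ attains its minimum on $X$. The minimum is negative by the assumption on the eigenvalue. If $v\in X$ changes sign, then $\cE_F(|v|)<\cE_F(v)$. Hence minimizers are nonzero and do not change sign, and in particular none of them has mean zero.

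Replacing a minimizer $v$ by $|v|\wedge1$, we find a minimizer $z$ with $0\le z\le1$. It is continuous in $\Omega$ by~\eqref{holder}, and Lemma~\ref{lem:smp} applied to $1-z$ shows that $z<1$ in $\Omega$. We take $u=-z$, which is also a minimizer.

Suppose that a field as in the statement consists of supersolutions. As in Remark~\ref{rem:boundary}, choose $\varphi_k\in\Hc$ with $0\le\varphi_k\le2z$ and $\varphi_k\to2z$ in $H^s(\R^n)$. By Lemma~\ref{lem:monotone},
\[
\cE_F\big((u+\varphi_k)\wedge u^t\big)\le\cE_F(u+\varphi_k)\longrightarrow\cE_F(z).
\]
By weak lower semicontinuity, $z\wedge u^t$ belongs to $X$ and is a minimizer, for every $t$. The mean of $z\wedge u^t$ depends continuously on $t$. It is negative for $t=0$ and positive for $t=b$. Thus some minimizer has mean zero, a contradiction.
\end{proof}

\end{document}
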